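# Counting the secondary maxima in the signal space of extreme-mass-ratio inspirals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The likelihood for an extreme-mass-ratio inspiral has many strong secondary maxima, which have so far been charted by sampling. We derive their positions, number, heights and barrier depths analytically. The results hold in the limit where a template follows the dominant harmonic of the signal while its radial phase drifts by $R\gg1$ radians. The maxima are labeled by integers that count slipped radial cycles. For almost every prograde adiabatic Kerr inspiral with a dominant first sideband, observed for a small fraction of its radiation-reaction time, there are asymptotically at least $R^2/(12\pi^2)$ of them. This number can reach $\epsilon^{-6/5+o(1)}$ at mass ratio $\epsilon$. For these maxima we settle a conjecture of Chua and Cutler: at signal-to-noise ratio $\rho$, they cannot be localized if $\rho^2\ll R$, but can be if $\rho^2\gg R$. We also give a condition under which noise favors a non-local template, and show that a taper removes the maxima in models with only radial sidebands.

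## I. Introduction

### A. Background

Extreme-mass-ratio inspirals (EMRIs) are long, multi-harmonic sources for the gravitational-wave observatory LISA. Early searches of simulated data were often trapped at templates that matched only some harmonics of the signal [1–3].

Chua and Cutler [4] mapped this degeneracy for one injection without noise. They found 705 secondary peaks with overlaps of up to 0.76, and traced each to a match of the dominant harmonic. The peaks were non-Gaussian and inter-connected. The authors judged the counting problem to be poorly posed, and conjectured that secondaries cannot be localized.

Later work has sought to suppress secondaries [5], to search with one harmonic at a time [6,7], or to use secondaries as guides. In particular, Zou et al. [8] observe that higher secondaries gather near the true parameters, and use this to contract their search region. To our knowledge, no law for the number of strong secondaries or for the barriers between them has been derived.

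Several of our ingredients are known. The stationary-phase overlap at a frequency crossing appears in [4,9,10], and the Fresnel form of the overlap between linear chirps in [11]. Frequency derivatives have served as EMRI search coordinates [3,12]. They have also been used to find the surfaces of high correlation for continuous waves [13,14]. We determine the discrete structure that sidebands create on such a surface.

### B. Definition of key concepts

Let $\Omega$ be the normalized overlap between a template and the injection, and let $\Delta$ denote a template quantity minus its injected value. A *secondary* is a non-local maximum of $\Omega$ at fixed extrinsic parameters. This is finer than the definition in [4], which merges well-connected maxima into clusters, so the two counts should not be compared directly.

The *ridge* is the set of templates whose azimuthal dephasing $\Delta\varphi_\phi$ stays of order unity. On it, the radial dephasing $\Delta\varphi_r$ can have a large size $R$. A *crossing* is a time at which $\Delta\omega_r=0$. The *edges* are the start and end of the observation.

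### C. Synopsis of results

Theorem 1 (Sec. III) describes the secondaries on a general ridge. At a secondary, the radial dephasing is quantized at every crossing and at the edges. This gives an asymptotic count, and shows that the barriers between neighbors have depth of order $1/R$. The answer to the localization conjecture follows.

In Sec. IV we verify the hypotheses for Kerr inspirals, when the duration $T$ is short compared with the radiation-reaction time. Theorem 2 gives the count $R^2/(12\pi^2)$ for templates with $|\Delta\dot\omega_r|T^2/2\le R$. It holds as a lower bound when polar harmonics are included, which the mapping in [4] omitted. Sections V and VI treat noise and tapering.

All results are asymptotic. We do not verify the hypotheses for signals observed through plunge, such as the injection of [4].

## II. Inventory of tools

### A. Waveform model

Put $s=t/T$. Following [4,15], we use noise-weighted amplitudes and the time-domain inner product:

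$$
h=\sum_{j=(m,k,n)}A_j(s;\boldsymbol\lambda)\,e^{i(m\varphi_\phi+k\varphi_\theta+n\varphi_r)},\qquad
\langle h|h'\rangle=\mathrm{Re}\int_0^1h^*h'\,ds. \tag{1}
$$

The sum is finite and omits $j=0$. The six parameters $\boldsymbol\lambda$ are the masses $(\mu,M)$ relative to their injected values, the spin $q=a/M$, and the initial $(p/M,e,\cos\iota)$. The initial phases are also free parameters.

From the injection at $t=0$, define

$$
\tau=\omega_\phi/\dot\omega_\phi,\qquad N=\omega_\phi\tau,\qquad \delta=T/\tau .
$$

At fixed dimensionless orbit, $N\propto1/\epsilon$, where $\epsilon=\mu/M$. Adiabatic evolution means that

$$
\varphi_A(s)=\varphi_A(0)+N\int_0^{\delta s}\varpi_A(\sigma;\boldsymbol\lambda)\,d\sigma,\qquad A=\phi,\theta,r, \tag{2}
$$

where the scaled frequencies $\varpi_A$ do not depend on $\epsilon$. In Secs. IV–VI we make two assumptions about the model.

**(A1)** The $\varpi_A$ are real-analytic on a connected domain of prograde orbits that reaches the weak-field, low-eccentricity limit. There they have the standard post-Newtonian (PN) expansions (10), with remainders that may be differentiated.

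**(A2)** As $\delta\to0$, the normalized amplitudes converge with all derivatives in $(s,\boldsymbol\lambda)$. We write $w_j(s)$ for the limit of $|A_j|^2$ at the injection, so that $\sum_j\int w_j\,ds=1$.

The matched power fraction and the sideband weights are

$$
w_0=\sum_m\int_0^1w_{m00}\,ds,\qquad W_n(s)=\sum_m\left(w_{m,0,n}+w_{m,0,-n}\right).
$$

### B. Ridge families

For modes with $k=0$, the diagonal terms of the overlap have phases $m\Delta\varphi_\phi+n\Delta\varphi_r$. On the ridge, the first part can be absorbed into a slowly varying amplitude. Writing $\Delta\varphi_r=R\chi_R$, we are led to functions of the form

$$
\Omega_R(\boldsymbol\theta)=F_R(\boldsymbol\theta)+\int_0^1K_R\big(s,\boldsymbol\theta,R\chi_R(s,\boldsymbol\theta)\big)\,ds+E_R(\boldsymbol\theta),
\qquad K_R(s,\boldsymbol\theta,x)=\mathrm{Re}\sum_{n=1}^{n_*}u_{n,R}(s,\boldsymbol\theta)e^{inx}. \tag{3}
$$

Here $\boldsymbol\theta$ is a rescaled parameter in a fixed open set. The term $F_R$ comes from the matched modes, and $E_R$ from products of distinct modes. We call (3) a *ridge family* if the following hold as $R\to\infty$.

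**(H1)** $F_R$, $u_{n,R}$ and $\chi_R$ converge locally uniformly with all derivatives. Limits are written without the subscript $R$.

**(H2)** The derivative $\chi'=\partial_s\chi$ has a fixed number of zeros $s_c$, all simple and interior. An edge $b\in\{0,1\}$ is called pinned if $\chi_R(b,\cdot)\equiv0$, and free otherwise. At least one edge is free. The values of $\chi$ at the crossings and free edges form a vector $X(\boldsymbol\theta)\in\mathbb R^d$ whose differential has rank $d$.

Let $X_R$ be the corresponding vector for $\chi_R$, and put $x=RX_R$. The components $x_\alpha$ are the actual radial dephasings at the crossings ($\alpha=c$) and free edges ($\alpha=b$).

**(H3)** $RE_R=\mathcal E_R(x,\boldsymbol\theta)$, where $\mathcal E_R$ and its first two derivatives tend to zero, uniformly in $x$ and locally uniformly in $\boldsymbol\theta$.

### C. Normal form of the overlap

For each crossing, define

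$$
G_c(x)=\mathrm{Re}\sum_nu_n(s_c)\sqrt{\frac{2\pi}{n|\chi''(s_c)|}}\,
\exp\!\left[inx+\frac{i\pi}{4}\,\mathrm{sgn}\,\chi''(s_c)\right]. \tag{4}
$$

For each edge, let $G_b$ be the periodic function of zero mean with

$$
G_b'(x)=(-1)^{b+1}K(b,\boldsymbol\theta,x)/\chi'(b). \tag{5}
$$

**Lemma 1.** *Locally in $\boldsymbol\theta$, a ridge family can be written as*

$$
\Omega_R=F_R(\boldsymbol\theta)+R^{-1/2}\sum_cG_{c,R}(x_c;\boldsymbol\theta)
+R^{-1}\Big[\sum_{b\ \mathrm{free}}G_{b,R}(x_b;\boldsymbol\theta)+\mathcal E_R(x,\boldsymbol\theta)\Big], \tag{6}
$$

*where $G_{\alpha,R}\to G_\alpha$ with all derivatives. The functions $F_R$ and $\mathcal E_R$ may be modified, but (H1) and (H3) still hold.*

*Proof.* Use a smooth partition of unity in $s$. Near a crossing, the Morse lemma gives a variable $z$ with $\chi_R=X_{c,R}\pm z^2/2$. Near an edge, take $z=|\chi_R-X_{b,R}|$. By (H1) and (H2), these changes of variable converge with all derivatives.

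After the factor $e^{inx_\alpha}$ is extracted, $\boldsymbol\theta$ appears only in a smooth, compactly supported amplitude $g(z,\boldsymbol\theta)$. With $\Lambda=nR$, we use the standard expansions [16]

$$
\int_{-\infty}^\infty g\,e^{\pm i\Lambda z^2/2}dz=\sqrt{\frac{2\pi}{\Lambda}}\,e^{\pm i\pi/4}g(0)+O(\Lambda^{-3/2}),\qquad
\int_0^\infty g\,e^{\pm i\Lambda z}dz=\pm\frac{ig(0)}{\Lambda}+O(\Lambda^{-2}).
$$

Their error constants depend on finitely many derivatives of $g$, so they apply to each $\boldsymbol\theta$-derivative as well. This gives (4) and (5).

The remaining part of the integral has no stationary point or boundary. It decays faster than any power of $R$, as do its derivatives, and we absorb it into $\mathcal E_R$. A pinned edge gives a non-oscillating term of order $1/R$, which we absorb into $F_R$. ∎

## III. General degeneracy study

### A. Census of secondaries

Let $\Sigma$ be the set of points at which $F$ is stationary along the level set of $X$. At such a point, $dF=\sum_\alpha\Gamma_\alpha\,dX_\alpha$ for unique numbers $\Gamma_\alpha$. Define functions of one variable by

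$$
V_c(x)=G_c(x),\qquad V_b(x)=\Gamma_b\,x+G_b(x). \tag{7}
$$

A point of $\Sigma$ is *regular* if the Hessian of $F$ along the level set is non-degenerate, and every critical point of every $V_\alpha$ is non-degenerate. Near a regular point, $X$ is a coordinate system on $\Sigma$.

If that Hessian is negative definite, let $\nu$ be the product over $\alpha$ of the numbers of local maxima of $V_\alpha$ in $[0,2\pi)$. Otherwise put $\nu=0$.

**Theorem 1.** *Consider a ridge family and a compact set $B$. Suppose that all points of $\Sigma\cap B$ are regular, and that $\Sigma\cap\partial B$ has measure zero in $\Sigma$. Then the following hold as $R\to\infty$.*

*(i) The number of local maxima of $\Omega_R$ in $B$ is*

$$
\left(\frac R{2\pi}\right)^d\left[\int_{\Sigma\cap B}\nu\,|d^dX|+o(1)\right]. \tag{8}
$$

*(ii) Each maximum lies within $o(1)$ of $\Sigma$ and has height $\Omega_*=F+o(1)$. Each of its phases $x_\alpha$ is within $o(1)$ of a local maximum of $V_\alpha$.*

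*(iii) The maxima have disjoint closed neighborhoods, or cells, on whose boundaries $\Omega_R\le\Omega_*-C_1/R$.*

*(iv) For any fixed $J$, each maximum is joined to $J$ others by a path on which $\Omega_R\ge\Omega_*-C_2/R$. If some $\Gamma_b$ has no zero on $\Sigma\cap B$, such a path can be continued until it leaves $B$.*

*The constants $C_1,C_2>0$ do not depend on $R$, on $J$ or on the maximum.*

*Proof.* Locally, complete $X$ to coordinates $(X,Z)$. For large $R$, $(x,Z)$ is also a coordinate system. An $x$-derivative acting on the argument $\boldsymbol\theta$ in (6) brings a factor $1/R$. Therefore

$$
\begin{aligned}
\partial_Z\Omega_R&=\partial_ZF+o(1),\\
R^{1/2}\,\partial_{x_c}\Omega_R&=G_c'(x_c)+o(1),\\
R\,\partial_{x_b}\Omega_R&=\partial_{X_b}F+G_b'(x_b)+o(1).
\end{aligned} \tag{9}
$$

The errors and their first derivatives in $(x,Z)$ tend to zero uniformly. By compactness, every critical point of $\Omega_R$ is close to a zero of the right-hand sides. Those zeros are the points of $\Sigma$ with $V_\alpha'(x_\alpha)=0$ for all $\alpha$.

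Now take a regular point $(X^0,Z^0)$, and freeze $X=X^0$ on the right of (9). The resulting system is $2\pi$-periodic in each $x_\alpha$. At a zero, its Jacobian in $(Z,x)$ is block triangular, with invertible diagonal blocks $\partial_Z^2F$ and $V_\alpha''$.

For $X$ near $X^0$ and $R$ large, the left side of (9) is uniformly $C^1$-close to this frozen system. By the inverse function theorem, it has exactly one zero near each frozen zero. It has no others with $Z$ near $Z^0$, since the frozen system is bounded away from zero elsewhere.

To find the type of each critical point, let $H$ be the Hessian of $\Omega_R$ in $(Z,x_c,x_b)$. Let $S$ be diagonal, with entries $1$, $R^{1/4}$ and $R^{1/2}$ on these three blocks. From (6),

$$
H_{Zc}=O(R^{-1/2}),\qquad H_{Zb}=O(R^{-1}),\qquad H_{\alpha\alpha'}=o(R^{-1})\quad(\alpha\ne\alpha').
$$

It follows that

$$
SHS=\mathrm{diag}\left(\partial_Z^2F,\;V_c'',\;V_b''\right)+o(1).
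$$

A critical point is thus a maximum exactly when all these blocks are negative definite. This proves (ii), and shows that there are $\nu$ maxima per period cube in $x$.

A small box in $X$ of volume $\mathcal V$ contains $(R/2\pi)^d(\mathcal V+o(1))$ period cubes, and $\nu$ is locally constant. We sum over small patches of $\Sigma$. Those meeting $\partial B$ can be given arbitrarily small total volume, so (i) follows.

Around each maximum, $SHS$ is uniformly negative definite on a ball of fixed radius in $(Z,x)$. A displacement $D$ within this ball lowers $\Omega_R$ by at least a constant times $|S^{-1}D|^2\ge|D|^2/R$. Strict concavity excludes other maxima from the ball. Balls of a smaller fixed radius are therefore disjoint, which proves (iii).

For (iv), start from a maximum and vary one $x_b$ over a bounded interval. By (9),

$$
R(\Omega_R-\Omega_*)=V_b(x_b)-V_b(x_b^*)+o(1).
$$

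Choose the direction in which $\Gamma_b(x_b-x_b^*)\ge0$. The right side is then at least $\min G_b-\max G_b-o(1)$. After each advance by $2\pi$, the path is inside the cell of another maximum. By concavity, it can visit that maximum and return without descending further.

If $\Gamma_b$ has no zero on $\Sigma\cap B$, each successive maximum is higher by at least $(2\pi|\Gamma_b|-o(1))/R>0$. The step can then be repeated for as long as the path remains in $B$. ∎

Equation (9) has a further consequence that does not require regularity. Suppose that at each point of $\Sigma\cap B$, some $V_\alpha'$ has no zero. Then $\Omega_R$ has no critical point in $B$ for large $R$.

### B. Can secondaries be localized?

At signal-to-noise ratio (SNR) $\rho$, the matched-SNR likelihood of [4] is $\ln L=\rho^2(\Omega-1)$. Following that paper, we call a secondary localized if it is surrounded by a region in which $L$ is negligible. We measure this relative to the value of $L$ at the secondary.

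If $\rho^2/R\to0$, then $L$ stays above $1-o(1)$ times this value along the paths in Theorem 1(iv). No region of negligible likelihood separates the secondary from its neighbors. When $\Gamma_b\ne0$, no such region within $B$ encloses it at all.

If $\rho^2/R\to\infty$, Theorem 1(iii) shows that $L$ falls by a factor of at least $\exp(C_1\rho^2/R)$ at the cell boundary.

For these secondaries, the conjecture of [4] is therefore true when $\rho^2\ll R$ and false when $\rho^2\gg R$. The Hessian also shows why a Gaussian description fails. It gives widths of order $1/\rho$ in $Z$, $R^{1/4}/\rho$ in $x_c$, and $R^{1/2}/\rho$ in $x_b$. For $\rho^2\ll R$, the last of these spans many maxima.

## IV. Kerr study

### A. Frequency derivatives as coordinates

Define the Taylor coefficients

$$
P_l=\frac1{l!}\,\partial_\sigma^{\,l-1}\varpi_\phi(0;\boldsymbol\lambda),\qquad
Q_l=\frac1{l!}\,\partial_\sigma^{\,l-1}\varpi_r(0;\boldsymbol\lambda).
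$$

**Lemma 2.** *Under (A1), the following hold for almost every injection. Distinct modes have distinct initial frequencies. The functions $(P_1,\dots,P_4,Q_1,Q_2)$ are local coordinates for $\boldsymbol\lambda$. In these coordinates,*

$$
\beta:=\partial P_5/\partial Q_2\ne0,\qquad \gamma:=\partial\varpi_\theta(0)/\partial Q_2\ne0 .
$$

*Proof.* Let $v=(M\omega_\phi)^{1/3}$. The PN expansions are [17–19]

$$
\begin{aligned}
\dot\omega_\phi&=\frac{96\mu v^{11}}{5M^3}\Big[1+\frac{157}{24}e^2-\frac{743}{336}v^2
+\Big(4\pi-\frac{10}3q-\frac{73}{12}q\cos\iota\Big)v^3+O(e^4,e^2v^2,v^4)\Big],\\
\kappa&:=1-\omega_r/\omega_\phi=3v^2+(2q-6q\cos\iota)v^3+O(e^2v^2,v^4),\\
1&-\omega_\theta/\omega_\phi=2qv^3+O(e^2v^3,v^4).
\end{aligned} \tag{10}
$$

Also, $d\ln e^2/d\ln\omega_\phi=-19/9+O(e^2,v^2)$ and $d\iota/d\ln\omega_\phi=O(v^3)$.

The spin term in the first line is usually quoted as $-\frac{113}{12}q\cos\iota$, for the in-plane angular velocity $\omega$ [18]. Substituting $\omega_\phi=\omega[1+2q(1-\cos\iota)v^3]$ adds $(4-\frac{22}3)q(1-\cos\iota)$, which gives the form shown.

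Let $D_l$ and $\kappa_l$ be the $l$th derivatives of $\ln\dot\omega_\phi$ and $\kappa$ with respect to $\ln\omega_\phi$ along the inspiral. The proposed coordinates are related to $(\omega_\phi,\dot\omega_\phi,D_1,D_2,\kappa_0,\kappa_1)$ by an invertible triangular map. The last four of these depend only on $(e,v,q,\iota)$. Once those are given, the first two fix the masses.

For $q>0$, use the basis of differentials

$$
\alpha_1=\tfrac{157}{24}\,d(e^2),\quad \alpha_2=-\tfrac{743}{336}\,d(v^2),\quad
\alpha_3=-v^3d\big(\tfrac{10}3q+\tfrac{73}{12}q\cos\iota\big),\quad \alpha_4=v^3d(2q-6q\cos\iota).
$$

The last two are independent, since their coefficient determinant is $193/6$. Up to errors $O(e^2+v)$ in the coefficients, (10) gives

$$
dD_l=\left(-\tfrac{19}9\right)^l\alpha_1+\left(\tfrac23\right)^l\alpha_2+\alpha_3\quad(l\ge1),\qquad
d\kappa_l=3\left(\tfrac23\right)^ld(v^2)+\alpha_4\quad(l\ge0).
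$$

In the limit $e,v\to0$, the equations $dD_1=dD_2=d\kappa_0=0$ leave one direction, which we normalize by $d(v^2)=1$. Along it,

$$
\alpha_3=-\tfrac{25}{42}\alpha_2>0,\quad \alpha_4=-3,\quad d\kappa_1=-1,\quad
dD_3=-\tfrac{50}{81}\alpha_2,\quad v^3dq=-\tfrac{36}{193}\left(\alpha_3+\tfrac{73}{24}\right).
$$

Since $d\kappa_1\ne0$, the coordinate Jacobian is non-zero for small $e$ and $v$. At fixed $(\omega_\phi,\dot\omega_\phi)$, this direction has $dQ_2=-d\kappa_1/2$ and $dP_5=dD_3/120$. Hence $\beta\to3715/163296\ne0$. Since $v^3dq\ne0$, the third line of (10) gives $\gamma\ne0$.

The Jacobian and its products with $\beta$ and $\gamma$ are analytic functions of the injection. None vanishes identically, so their zero sets have measure zero. The same is true of each non-trivial integer combination of the three frequencies, by (10). ∎

### B. Number of secondaries

Let $\delta\to0$, and choose $R$ such that

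$$
R\delta^2\to\infty,\qquad R\delta^3\to r<\infty,\qquad \eta:=\frac{R}{N\delta^2}\to0. \tag{11}
$$

This is possible whenever $N\delta^4\to\infty$. Define $\boldsymbol\theta=(\xi,y)$ by

$$
\xi_0=\Delta\varphi_\phi(0),\quad \xi_l=N\delta^l\Delta P_l\ \ (1\le l\le4),\qquad
Ry_0=\Delta\varphi_r(0),\quad Ry_l=N\delta^l\Delta Q_l\ \ (l=1,2).
$$

In particular, $Ry_2=\Delta\dot\omega_r(0)\,T^2/2$. Put $s_c=-y_1/(2y_2)$. For small $\zeta>0$, let $B_\zeta$ be the region

$$
|\xi|\le\xi_*,\qquad \zeta\le|y_2|\le1,\qquad \zeta\le s_c\le1-\zeta,
$$

with the initial radial phase running over one period.

**Theorem 2.** *Assume (A1) and (A2), and take an injection as in Lemma 2. Suppose that $w_0>0$ and that the first sideband dominates:*

$$
\sum_{n\ge2}n^2W_n(s)<W_1(s)\qquad(0\le s\le1). \tag{12}
$$

*There exist $\xi_*,r_0>0$ such that the following hold in the limit (11), for $r\le r_0$.*

*(i) If all modes have $k=0$, the number of secondaries in $B_\zeta$ is*

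$$
\mathcal N=\frac{R^2}{12\pi^2}\left[(1-\zeta^2)(1-6\zeta^2+4\zeta^3)+o(1)\right]. \tag{13}
$$

*Their overlaps are $w_0-O(r^2)+o(1)$, and all parts of Theorem 1 apply to them.*

*(ii) For any finite set of modes, there are at least $(1-o(1))R^2/(12\pi^2)$ secondaries with such overlaps and with $|y_2|\le1$.*

*Proof.* **Step 1: limiting phases.** By definition, $\Delta Q_2=\eta y_2$, $\Delta Q_1=\eta\delta y_1$ and $\Delta P_l=\eta\xi_l\delta^{2-l}/R$. All but the first are $o(\eta)$. Thus any smooth function $g(\sigma;\boldsymbol\lambda)$ satisfies

$$
\Delta g(\delta s;\boldsymbol\lambda)=\eta\left[y_2\,\partial g/\partial Q_2+o(1)\right], \tag{14}
$$

with all derivatives in $(s,\xi,y)$. Here $\partial g/\partial Q_2$ is evaluated at the injection and $\sigma=0$.

Expand (2) to fourth order for $\varphi_\phi$ and to second order for $\varphi_r$, and apply (14) to the Taylor remainders. Since $N\delta^5\eta\to r$ and $N\delta^3\eta/R=\delta$,

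$$
\Delta\varphi_\phi\to\psi=\sum_{l=0}^4\xi_ls^l+r\beta y_2s^5,\qquad
\frac{\Delta\varphi_r}R\to\chi=y_0+y_1s+y_2s^2 .
$$

For the modes with $k=0$, (H1) therefore holds with

$$
F=\sum_m\int_0^1w_{m00}\cos m\psi\,ds,\qquad K=\sum_m\sum_{n\ne0}w_{m0n}\cos(m\psi+nx).
$$

There is one crossing, at $s_c$. We have $X_0=y_0$ and $X_b-X_c=y_2(b-s_c)^2$. Differentiation gives

$$
|d^3X|=2|y_2|\,s_c(1-s_c)\,dy_0\,dy_2\,ds_c,\qquad \frac{\partial y_2}{\partial X_b}=\frac1{|b-s_c|}. \tag{15}
$$

So (H2) holds with $d=3$, and we may take $Z=\xi$.

**Step 2: products of distinct modes.** Each such term in $\langle h_{\rm inj}|h\rangle$, or in either squared norm, has a phase whose $s$-derivative is at least a constant times $N\delta$ in magnitude. Three integrations by parts give edge terms of order $(N\delta)^{-1}$ and a remainder of order $(N\delta)^{-3}$.

When all modes have $k=0$, the phase at an edge is a constant plus an integer combination of $\Delta\varphi_\phi(b)$ and $x_b$. The edge terms are therefore $(N\delta)^{-1}$ times functions of $(x_b,\boldsymbol\theta)$ with bounded derivatives. Each $\boldsymbol\theta$-derivative of the remainder costs at most a factor of order $R$.

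Since $R/(N\delta)=\eta\delta\to0$, both contributions are $o(1/R)$ with two derivatives. By Lemma 1, the diagonal terms are functions of $(x,\boldsymbol\theta)$ with bounded derivatives. Dividing by the norms thus preserves the estimate, and (H3) holds.

**Step 3: the set $\Sigma$.** When $r\beta y_2=0$, $F$ has a maximum at $\xi=0$ with value $w_0$. Its Hessian, $-\sum_mm^2\int w_{m00}\,s^{l+l'}ds$, is negative definite.

By the implicit function theorem, there are $\xi_*,z_*>0$ with the following property. For $|r\beta y_2|\le z_*$, the only $\xi$-critical point in $|\xi|\le\xi_*$ is an interior, non-degenerate maximum. Its value is a smooth function of $r\beta y_2$, of the form

$$
f(y_2)=w_0-C(r\beta y_2)^2+O(|r\beta y_2|^3). \tag{16}
$$

Here $C>0$, because $s^5$ is not a polynomial of degree four or less. Equations (5), (7) and (15) now give

$$
V_b'(x)=\frac{K(b,\boldsymbol\theta,x)+2y_2f'(y_2)}{2y_2\,|b-s_c|}. \tag{17}
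$$

**Step 4: one maximum per period.** A trigonometric polynomial $\sum_{n\ge1}a_n\cos(nx+\phi_n)$ with $\sum_{n\ge2}n^2|a_n|<|a_1|$ has exactly two critical points per period, both non-degenerate. To see this, consider the vector formed by its first and second derivatives. The $n=1$ term contributes a vector of length $|a_1|$, and the other terms contribute a shorter one. No degenerate critical point can therefore occur as the higher terms are scaled to zero.

At $r=0$, we have $\psi=0$ on $\Sigma$ and $f'=0$. The coefficients of $V_c$ and $V_b$ are then proportional to $W_n/\sqrt n$ and $W_n/n$, so (12) gives regularity and $\nu=1$. This persists for $r\le r_0$, uniformly in $|y_2|\le1$ and $s_c$, since the non-zero overall factors play no role.

Apply Theorem 1 with $0\le y_0\le1$. This interval contains $(1+o(1))R/(2\pi)$ periods of the initial radial phase. The count per period is

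$$
\left(\frac R{2\pi}\right)^2\left[\int_{\zeta\le|y_2|\le1}2|y_2|\,dy_2\int_\zeta^{1-\zeta}s(1-s)\,ds+o(1)\right],
$$

which is (13).

**Step 5: polar harmonics.** By (14),

$$
\partial_s\Delta\varphi_\theta=(R/\delta)\left(\gamma y_2+o(1)\right),\qquad \partial_s^2\Delta\varphi_\theta=O(R).
$$

The other dephasings have $s$-derivatives of order at most $R$. Since $\gamma\ne0$, one integration by parts shows that each diagonal term with $k\ne0$ is $O(\delta/R)$ near $B_\zeta$. All products of distinct modes are $O(1/(N\delta))$. Both bounds are uniform in the initial polar phase.

The full overlap therefore differs from its diagonal $k=0$ part by $o(1/R)$, uniformly. Steps 1, 3 and 4 apply to that part. By Theorem 1(iii), the full overlap is larger at the center of each cell than anywhere on its boundary. It thus has a local maximum inside each cell, with the initial polar phase ranging over its circle. Letting $\zeta\to0$ proves (ii). ∎

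Part (i) also holds if the initial phases are fixed to their injected values, as in [4]. Then $\xi_0=y_0=0$ and the first edge is pinned. The pair $(X_c,X_1)$ has the same Jacobian as in (15), so the count is unchanged.

If $N\delta^5\to\infty$, we may take $R=r_0\delta^{-3}$. The number of strong secondaries is then at least a constant times $(\tau/T)^6$. For $\delta=\epsilon^{1/5}\ln(1/\epsilon)$, this is $\epsilon^{-6/5+o(1)}$.

### C. Interpretations

#### 1. Where are the secondaries?

Take $r=0$, and keep only modes with $k=0$ and $|n|\le1$. Let $\varsigma=\mathrm{sgn}\,y_2$. Up to positive factors, $V_c=\cos(x+\varsigma\pi/4)$ and $V_b=\varsigma\sin x$. Their maxima lie at $x_c=-\varsigma\pi/4$ and $x_b=\varsigma\pi/2$, modulo $2\pi$. Since $x_b-x_c$ has sign $\varsigma$,

$$
|x_b-x_c|=2\pi\left(\ell_b+\tfrac38\right)+o(1),\qquad b=0,1, \tag{18}
$$

with integer $\ell_b$. Each secondary is labeled by $\varsigma$ and by the numbers of radial cycles slipped before and after the crossing. The offset $3/8$ is the one familiar from Fresnel diffraction at an edge.

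By (4) and (6), the height exceeds the matched-mode contribution by

$$
(1+o(1))\,W_1(s_c)\sqrt{2\pi/(|\Delta\dot\omega_r|T^2)}.
$$

This excess grows slowly toward the injection, which is consistent with the trends reported in [4,8].

#### 2. Where does the family end?

By (17), a secondary exists only while the edge term $K$ can balance the slope of the matched-mode overlap. The cutoff can be found explicitly for the modes $(2,0,n)$ used in [4].

Take constant weights obeying (12), with fixed ratios among the sidebands and small total sideband power $w=1-w_0$. Let $N\delta^5\to\infty$ and $R=\delta^{-3}$. Steps 1–3 apply throughout $|\beta y_2|\le z_*$, and $z_*$ can be chosen independently of $w$.

The shifted Legendre polynomial of degree five has leading coefficient $252$ and squared norm $1/11$. Hence the deficit in overlap is

$$
w_0-f=\frac{2w_0\beta^2y_2^2}{11\cdot252^2}\left[1+O(y_2^2)\right],\qquad
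-2y_2f'=4(w_0-f)\left[1+O(y_2^2)\right].
$$

Since $|K|\le w$, roots of (17) require $y_2=O(\sqrt w)$, provided $z_*$ is small. For such $y_2$, the function $K/w$ tends in $C^2$ to $w^{-1}\sum_nW_n\cos nx$ as $w\to0$. By (12), this limit has one maximum, equal to 1, and one minimum, which is negative. Likewise, $V_c$ has one maximum.

Thus $\nu=1$ when $w_0-f<(1-o(1))w/4$, and there are no critical points when $w_0-f>(1+o(1))w/4$. We omit the thin band between these ranges and integrate (15). Taking $\delta\to0$, then $\zeta\to0$, then $w\to0$, we obtain

$$
\mathcal N\sim\frac{14553}{2\pi^2}\,\frac{1-w_0}{\beta^2}\left(\frac\tau T\right)^6. \tag{19}
$$

Both the cumulative count and the deficit are proportional to $y_2^2$. The heights in this family are therefore asymptotically uniform between $w_0-(1-w_0)/4$ and $w_0$. At fixed $T/\tau$, the count (19) does not depend on the mass ratio.

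#### 3. What is left out?

We have not counted maxima whose crossing approaches an edge, those with $y_2\to0$, or those that match different harmonics to one another. Equations (13) and (19) are therefore lower bounds on the total population.

Analyticity in (A1) is an assumption about the model, and we have not proved it for exact black-hole-perturbation fluxes. It is used only in Lemma 2. For any smooth model, the conclusions of that lemma can instead be checked at the injection of interest.

## V. Implications for data analysis

So far we have studied the noise-free surface, as in the mapping of [4]. Noise can move or replace the individual maxima. Chua and Cutler showed that it is very unlikely to raise one given secondary above the injection. The ridge as a whole behaves differently, through a threshold effect of the kind known in delay estimation [20].

**Corollary 1.** *In the setting of Theorem 2(i) with $r=0$, let the data contain the injection at SNR $\rho$ in Gaussian noise. If*

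$$
\limsup\frac{\rho^2(1-w_0)}{\ln R}<4, \tag{20}
$$

*then with probability tending to one, some non-local template has a larger detection SNR than the injection.*

*Proof.* Set $\xi=0$ and $y_0=0$. Place $(y_1,y_2)$ on a grid in $[0,1]^2$ with spacing $(\ln R)/R$. The origin, with index $0$, is the injection.

For two grid points a distance $D$ apart, the azimuthal dephasing is $o(1)$. The radial dephasing is $RD[a_1s+a_2s^2+o(1)]$, with $a_1^2+a_2^2=1$, and the error is small with all $s$-derivatives.

If $|a_2|\ge1/4$, van der Corput's second-derivative estimate [16] bounds the sideband integrals by $O((RD)^{-1/2})$. Otherwise the first derivative is bounded away from zero, and integration by parts gives $O((RD)^{-1})$. Since $RD\ge\ln R$, all pairwise overlaps are $w_0+o(1)$, uniformly.

The noise projections $z_i$ on the normalized templates are unit Gaussians with $\mathrm E(z_i-z_{i'})^2=2(1-w_0)+o(1)$. The Sudakov–Fernique inequality states that larger mean-square increments give a larger expected maximum [21]. There are $R^{2-o(1)}$ grid points, so comparison with independent variables gives

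$$
\mathrm E\max_{i\ne0}z_i\ge(2-o(1))\sqrt{(1-w_0)\ln R}.
$$

By Gaussian concentration [21], the maximum has fluctuations of order at most unity. The detection SNR of template $i$ exceeds that of the injection by $z_i-z_0-\rho(1-w_0+o(1))$. Under (20), the largest of these differences is positive with probability tending to one. ∎

Identification by the best-fit template therefore requires a squared *sideband* SNR of at least about $4\ln R\simeq2\ln\mathcal N$. A large total SNR does not by itself meet this requirement.

## VI. Suggestions for data analysis

The quantization (18) depends on the sharp edges of the observation. This suggests tapering, the classical remedy for spectral sidelobes [22].

**Corollary 2.** *Consider the setting of Theorem 2(i). Insert into the inner product a fixed smooth window $0\le\mathcal W(s)\le1$ that is positive in the interior and vanishes at a free edge. For sufficiently small $r>0$, the windowed overlap has no critical point in $B_\zeta$ once $R$ is large, with $\xi_*$ reduced if necessary.*

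*Proof.* The window replaces each $w_j$ by a common multiple of $\mathcal Ww_j$, and Steps 1–3 are unchanged. At the tapered edge, $K(b,\boldsymbol\theta,\cdot)\equiv0$. Equation (17) becomes $V_b'=f'(y_2)/|b-s_c|$, which is non-zero by (16) and $\beta\ne0$. The remark after Theorem 1 completes the proof. ∎

The cost in sensitivity can be made arbitrarily small. Put $w_{\rm tot}=\sum_jw_j$. In the limit, filtering with $\mathcal Wh$ retains the fraction

$$
\frac{\left(\int\mathcal Ww_{\rm tot}\,ds\right)^2}{\int\mathcal W^2w_{\rm tot}\,ds}\ \ge\ \int\mathcal Ww_{\rm tot}\,ds
$$

of the squared SNR. The loss is thus at most the fraction of signal power in the tapered interval, although a narrower taper may need a larger $R$. Unlike the vetoes of [4,5], this filter is linear in the data and needs only one inner product. The corollary does not cover maxima created by noise or by polar harmonics.

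## VII. Conclusion

We have given an analytic description of a family of strong EMRI secondaries. They arise from quantization of the radial dephasing at frequency crossings and at the edges of the observation. Their number is given by (8) in general, and by (13) and (19) for short arcs of Kerr inspirals. Neighboring maxima are separated by barriers of order $1/R$, so they can be counted as maxima of the overlap while remaining connected in the posterior for $\rho^2\ll R$.

The main open problem is the extension to signals observed through plunge, where one edge moves with the template. Explicit error bounds at finite $R$, and an upper bound on the total number of strong secondaries, also remain to be found.
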